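\documentclass[reqno]{amsart}

\usepackage[hmargin=32mm, vmargin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarkintro}{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\G}{\mathfrak{G}}
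\newcommand{\CDem}{\mathfrak{CD}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\inv}{^{-1}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\height}{ht}

\numberwithin{equation}{section}

\begin{document}

\title{Presentation of Kac--Moody groups over Bezout domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G_A$ be Tits' Kac--Moody group functor for a generalised Cartan matrix $A$, and let $R$ be a domain with field of fractions $\KK$. Marquis and M\"uhlherr showed that $\G_A(R)\to\G_A(\KK)$ is injective if $A$ is $2$-spherical and $R$ is a valuation ring whose residue field is not too small. We prove that for $3$-spherical $A$, the minimal Kac--Moody group over an arbitrary Bezout domain is the amalgam of its rank $2$ subgroups. Injectivity follows over $\ZZ$, over polynomial and Laurent polynomial rings in one variable over a field, and over all valuation rings. This applies in particular to $E_{10}(\ZZ)$.

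In the other direction, if $A$ is not $3$-spherical, then injectivity over a local domain $R\neq\KK$ forces $A$ to be $2$-spherical and $R$ to be a valuation ring. We also give matrices $A$ for which $\G_A(\ZZ)\to\G_A(\QQ)$ is not injective.
\end{abstract}

\maketitle

\section{Introduction}

Over a field, a Chevalley group is generated by its root subgroups subject to Steinberg's relations \cite{St68}. These relations make sense over any commutative ring $R$, and $R$ is called \emph{universal} for a root system $\Phi$ if the group they define embeds in the Chevalley group $\CDem_{\Phi}(R)$. Equivalently, $K_2(\Phi,R)$ is generated by symbols. Local rings \cite{Coh66,Ste73}, the integers \cite{Mil71,Beh75,HR75}, and the rings $F[t]$ and $F[t,t\inv]$ over a field $F$ \cite{Reh75,Mor82} are universal for every $\Phi$.

Tits \cite{Tit87} extended Steinberg's presentation to any generalised Cartan matrix (GCM) $A=(a_{ij})_{i,j\in I}$, or more precisely to any Kac--Moody root datum $\DDD$ with matrix $A$. This defines a group functor $\G_{\DDD}$. Let $R$ be a domain with field of fractions $\KK$. The \emph{minimal Kac--Moody group} $\G^{\min}_{\DDD}(R)$ is the subgroup of $\G_{\DDD}(\KK)$ generated by the $R$-points of the torus and of the fundamental copies of $\SL_2$. The analogue of universality is the injectivity of
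$$\varphi_R\co\G_{\DDD}(R)\to\G^{\min}_{\DDD}(R)\subseteq\G_{\DDD}(\KK).$$
The problem of deciding when it holds goes back to Tits \cite[\S6]{Tit85}; see also \cite[Question~6.1]{Mar23}.

Call $A$ \emph{$n$-spherical} if all its principal submatrices of size at most $n$ are of finite type. Marquis and M\"uhlherr \cite[Theorem~8.9]{MM25} proved that $\varphi_R$ is injective when $A$ is $2$-spherical and $R$ is a valuation ring subject to the following condition:
\begin{itemize}
\item[(co)] $\FF_2$ is not a quotient of $R$ if some $a_{ij}a_{ji}$ equals $2$ or $3$, and $\FF_3$ is not a quotient of $R$ if some $a_{ij}a_{ji}$ equals $3$.
\end{itemize}
They did so by identifying $\G_{\DDD}^{\min}(R)$ with the \emph{Curtis--Tits amalgam} $\CT_{\DDD}(R)$, the colimit of the groups of $R$-points of the standard Levi subgroups of semisimple rank at most $2$. Over fields, this identification is due to Abramenko and M\"uhlherr \cite{AM97}. Corveleyn \cite{Cor26} has since given another proof of injectivity for simply laced $3$-spherical $A$, over valuation rings with residue field other than $\FF_2$.

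These results all concern local rings. Our main theorem removes both this restriction and (co) for $3$-spherical matrices. This class contains all simply laced diagrams without triangles, such as $E_{10}$ and $E_{11}$, and all affine diagrams with at least four nodes.

\begin{thmintro}\label{thm:A}
Let $A$ be $3$-spherical and let $R$ be any Bezout domain, with field of fractions $\KK$. Then the canonical morphism
$$\CT_{\DDD}(R)\to\G_{\DDD}^{\min}(R)$$
is an isomorphism. Moreover, the intersection of $\G_{\DDD}^{\min}(R)$ with the positive unipotent subgroup $U_{\KK}^+$ is generated by the positive real root groups over $R$.
\end{thmintro}

\begin{corintro}\label{cor:B}
Let $A$ be $3$-spherical. Let $R$ be a Bezout domain such that $\SL_2(R)$ is generated by elementary matrices, and which is universal for the root systems of rank at most $2$. Then $\varphi_R$ is an isomorphism. This is the case if $R$ is $\ZZ$, $F[t]$, $F[t,t\inv]$ or any valuation ring.
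\end{corintro}

For example, the finite presentation of $E_{10}(\ZZ)$ found by Allcock and Carbone \cite{AC16} defines a subgroup of $E_{10}(\QQ)$. Corollary~\ref{cor:B} also has a consequence for Chevalley groups. Related results for simply laced systems of higher rank have been obtained by $K$-theoretic methods in \cite{Tul83,Sin24}.

\begin{corintro}\label{cor:C}
If $R$ is as in Corollary~\ref{cor:B}, then the ring of Laurent polynomials in one variable over $R$ is universal for every irreducible reduced root system of rank at least $3$.
\end{corintro}

One might hope that $\varphi_R$ is injective for every GCM when $R$ is a valuation ring or $\ZZ$, or for every $2$-spherical GCM when $R$ is a local domain. Our second theorem shows that all three statements are false.

\begin{thmintro}\label{thm:D}
Let $R$ be a domain. Then $\varphi_R$ is not injective in either of the following cases.
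\begin{enumerate}
\item There are $i\neq j$ with $a_{ij}a_{ji}\geq4$, a non-unit $\varepsilon\in R$ and a unit $\eta\neq1$ such that $\varepsilon^{|a_{ji}|}$ divides $1-\eta$.
\item Some principal $3\times3$ submatrix of $A$ is $2$-spherical but not of finite type, and $R$ is not a Bezout domain.
\end{enumerate}
\end{thmintro}

Taking $\varepsilon=2$ and $\eta=-1$, we see that $\G_{\DDD}(\ZZ)\to\G_{\DDD}(\QQ)$ is not injective as soon as $A$ has a principal submatrix $\begin{psmallmatrix}2&-m\\-1&2\end{psmallmatrix}$ with $m\geq4$. Over a local domain, one can take any nonzero non-unit $\varepsilon$ and $\eta=1-\varepsilon^{|a_{ji}|}$. Together with the theorem of Marquis and M\"uhlherr, this gives the following classification.

\begin{corintro}\label{cor:E}
Let $R$ be a local domain which satisfies (co) and is not a field.
\begin{enumerate}
\item If $R$ is a valuation ring, then $\varphi_R$ is injective if and only if $A$ is $2$-spherical.
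\item If $A$ is not $3$-spherical, then $\varphi_R$ is injective if and only if $A$ is $2$-spherical and $R$ is a valuation ring.
\end{enumerate}
\end{corintro}

\begin{remarkintro}
Theorem~\ref{thm:A} does not extend to all $2$-spherical matrices. By a result of Wendt \cite{Wen12}, it fails in type $\wt A_2$ over a polynomial ring (Proposition~\ref{prop:wendt}). For matrices that are $2$-spherical but not $3$-spherical, we do not know whether $\varphi_{\ZZ}$ is injective, nor whether (co) is needed over valuation rings.
\end{remarkintro}

\begin{remarkintro}
Theorem~\ref{thm:A} reduces to a statement about relations between positive root groups. These relations can be contracted by multiplying the parameters by ring elements. Away from the residue fields with at most four elements, this allows us to patch local information in the manner of Quillen \cite{Qui76} and Tulenbaev \cite{Tul83}. The small residue fields need a different argument: we remove them by passing to a quotient ring whose localisations are valuation rings. Both steps take place in an ultrapower of $R$, whose infinitely divisible ideals play the role of the pro-rings of Lavrenov, Sinchuk and Voronetsky \cite{LSV24}.

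The local step (Proposition~\ref{prop:valuation}) is modelled on the chamber maps $\omega_c$ of \cite[\S8]{MM25}. The use of simple connectedness of buildings to present unipotent groups goes back to Tits \cite{Tit86}, and injectivity is deduced from such a presentation in \cite{Cor26}. In Theorem~\ref{thm:D}, missing relations are detected by cycles in a subcomplex of a contractible $2$-complex. This idea comes from work of Krsti\'c--McCool \cite{KM99} and Wendt \cite{Wen12} on groups of rank $2$ over polynomial rings.
\end{remarkintro}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:CT} reduces Theorem~\ref{thm:A} to the unipotent subgroup. We study its relations over valuation rings in Section~\ref{sec:unip}, and over rings with enough units in Section~\ref{sec:large}. Theorem~\ref{thm:A} and its corollaries are proved in Section~\ref{sec:proofA}. Section~\ref{sec:noninj} contains the proof of Theorem~\ref{thm:D}, which relies only on Section~\ref{sec:prelim}.


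\section{Preliminaries}\label{sec:prelim}

\subsection{Rings and groups}
Rings are commutative and unital. A \textbf{Bezout domain} is a domain whose finitely generated ideals are principal. Its localisations at prime ideals are valuation rings, among which we count fields.

We call a ring \textbf{large} if it contains elements $\theta_0,\dots,\theta_4$ whose pairwise differences are units. We always normalise them so that $\theta_0=0$ and $\theta_1=1$. A large ring satisfies (co), and a local ring is large if and only if its residue field has at least five elements.

We write ${}^gh=ghg\inv$. The \textbf{amalgam} of a family of groups related by inclusions is its colimit.

\subsection{Kac--Moody groups}
We refer to \cite[Chapter~7 and \S8.8]{Mar18} and \cite[\S2]{MM25} for this subsection. Fix a Kac--Moody root datum $\DDD=(I,A,\Lambda,(c_i)_{i\in I},(h_i)_{i\in I})$. Its Weyl group $\WW=\langle s_i\mid i\in I\rangle$ acts on the simple roots by $s_i\alpha_j=\alpha_j-a_{ij}\alpha_i$, and $\Phi=\Phi_+\sqcup\Phi_-$ is the set of real roots. For $J\subseteq I$, let $\WW_J=\langle s_j\mid j\in J\rangle$, and let $\Phi(J)$ and $\Phi_{\pm}(J)$ consist of the roots supported in $J$. The set $J$ is \textbf{spherical} if $\WW_J$ is finite. In subscripts we write $i$ and $ij$ for $\{i\}$ and $\{i,j\}$.

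The group $G_R=\G_{\DDD}(R)$ is generated by the torus $T_R=\Hom(\Lambda,R^{\times})$ and by copies $x_{\alpha}(R)$ of $(R,+)$ for $\alpha\in\Phi$. Put $x_{\pm i}=x_{\pm\alpha_i}$, $\wt s_i(r)=x_i(r)x_{-i}(r\inv)x_i(r)$ for $r\in R^\times$, and $\wt s_i=\wt s_i(1)$. The defining relations are
\begin{align}
&[x_{\alpha}(a),x_{\beta}(b)]=\textstyle\prod_{m,n\geq1}x_{m\alpha+n\beta}(C^{\alpha\beta}_{mn}a^mb^n),\tag{R0}\\
&{}^{t}x_i(a)=x_i(t(c_i)a),\tag{R1}\\
&{}^{\wt s_i}t=s_i(t),\tag{R2}\\
&\wt s_i(r\inv)=\wt s_i\,r^{h_i},\tag{R3}\\
&{}^{\wt s_i}x_{\gamma}(a)=x_{s_i\gamma}(\pm a),\tag{R4}
\end{align}
where $t\in T_R$, for certain signs and integers $C^{\alpha\beta}_{mn}$. In (R0), the pair $\{\alpha,\beta\}$ is \textbf{prenilpotent}: some element of $\WW$ makes both roots positive, and another makes both negative. The product $\wt w$ of the $\wt s_i$ along a reduced word depends only on the element $w\in\WW$ it represents.

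The groups $G_R^{\min}=\G^{\min}_{\DDD}(R)$ are defined for all rings, and form a functor which preserves injections. There are natural morphisms $\varphi_R\co G_R\to G_R^{\min}$ and $\varphi_i\co\SL_2(R)\to G_R^{\min}$, and $\varphi_i$ sends $\begin{psmallmatrix}1&a\\0&1\end{psmallmatrix}$ and $\begin{psmallmatrix}1&0\\-a&1\end{psmallmatrix}$ to the images of $x_i(a)$ and $x_{-i}(a)$. The group $G_R^{\min}$ is generated by $T_R$ and the $\varphi_i(\SL_2(R))$, and $\varphi_{\KK}$ is an isomorphism for every field $\KK$.

\subsection{Buildings}
Let $\KK$ be a field. Put $U^{\pm}_{\KK}=\langle x_{\alpha}(\KK)\mid\alpha\in\Phi_{\pm}\rangle$ and $B_{\KK}^{\pm}=T_{\KK}\ltimes U^{\pm}_{\KK}$, and let $P^{\pm}_{J\KK}$ be the standard parabolic subgroups of type $J$. The sets $\CCC_{\pm}=G_{\KK}/B_{\KK}^{\pm}$ are buildings, viewed as chamber systems over $I$. Their $J$-residues are the cosets of $P^{\pm}_{J\KK}$. We use the simple connectedness of buildings \cite[Theorem~4.3]{Ron89} in the following form.

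\begin{lemma}\label{lem:cover}
Let $p\co\YY\to\CCC_{\pm}$ be a morphism of chamber systems over $I$. If $p$ maps each $J$-residue bijectively onto a $J$-residue whenever $|J|\leq2$, then $p$ is injective on each connected component of $\YY$.
\end{lemma}

\subsection{Subgroups of spherical type}
Let $J$ be spherical. We denote by $L_J$ the split reductive group scheme over $\ZZ$ with character lattice $\Lambda$, simple roots $(c_j)_{j\in J}$ and simple coroots $(h_j)_{j\in J}$, and by $B_J^{\pm}$ its standard Borel subgroups. For a field $\KK$, the group $L_J(\KK)$ is the Levi factor of $P_{J\KK}^{\pm}$. If $A$ is $2$-spherical, $\CT_{\DDD}(R)$ is by definition the amalgam of the $L_J(R)$ with $|J|\leq2$.

For an ideal $\fa$ of $R$ and $J'\subseteq J$, consider the subgroups
$$U_J(\fa)=\prod_{\gamma\in\Phi_+(J)}x_{\gamma}(\fa)\qquad\text{and}\qquad U_{J/J'}(\fa)=\prod_{\gamma\in\Phi_+(J)\setminus\Phi(J')}x_{\gamma}(\fa)$$
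of $L_J(R)$. They are presented by their root groups and the relations (R0). Let $\St_J(R)$ be the group generated by the $x_{\gamma}(R)$, $\gamma\in\Phi(J)$, subject to (R0) only. The group $\St_{J'}(R)$ acts on $U_{J/J'}(\fa)$ by conjugation. These groups and actions are functorial, even for ring morphisms that do not preserve $1$.

\begin{lemma}\label{lem:levi}
Let $J$ be spherical.
\begin{enumerate}
\item In $\St_J(R)$, the relation {\rm(R4)} holds for $\gamma\neq\pm\alpha_i$. Hence each $x_{\gamma}(a)$ is conjugate under $\langle\wt s_j\mid j\in J\rangle$ to some $x_{\pm i}(\pm a)$, and the $x_{\pm i}(R)$ with $i\in J$ generate $\St_J(R)$.
\item If $R$ is a local domain, then $L_J(R)$ is presented by $T_R$ and its root groups, subject to {\rm(R0)--(R4)}.
\item If $R$ is a Bezout domain with field of fractions $\KK$, then $L_J(R)/B_J^{\pm}(R)=L_J(\KK)/B_J^{\pm}(\KK)$, and $L_J(R)$ is generated by $T_R$ and the $\varphi_j(\SL_2(R))$ with $j\in J$.
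\end{enumerate}
\end{lemma}
\begin{proof}
(1) The root groups indexed by $\Phi_+(J)\setminus\{\alpha_i\}$ generate a subgroup of $\St_J(R)$ that is normalised by $x_{\pm i}(R)$ and embeds in $L_J(R)$. The same holds for the opposite roots.

(2) See \cite{Ste73} and \cite[Theorem~5.5]{MM25}.

(3) The group $\SL_2(R)$ is transitive on $\mathbb P^1(\KK)$. Hence the group $H$ generated by the $\varphi_j(\SL_2(R))$ is transitive on the chambers of the building $L_J(\KK)/B_J^{\pm}(\KK)$. It remains to note that $L_J(R)\cap B_J^{\pm}(\KK)=B_J^{\pm}(R)$, and that $H$ contains all root groups by (1).
\end{proof}

The next lemma is a variant of \cite[Lemmas~11.1 and 11.2]{All16}.

\begin{lemma}\label{lem:gen}
Let $J$ be spherical with $|J|\leq3$, and let $\fb$ be an ideal of $R$.
\begin{enumerate}
\item $U_J(R)$ is generated by its subgroups $U_{J'}(R)$ with $|J'|\leq2$, and $U_J(\fb)$ is the normal closure in $U_J(R)$ of the corresponding groups $U_{J'}(\fb)$.
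\item If $J=\{j,k\}$ is not of type $G_2$, then $U_J(R)$ is generated by $x_j(R)$, $x_k(R)$ and $x_{s_k\alpha_j}(R)$.
\item If $R$ satisfies (co), then $U_J(R)$ is generated by the $x_j(R)$ with $j\in J$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $(\alpha,\beta)$ is a basis of a subsystem of type $A_2$, then $[x_{\alpha}(r),x_{\beta}(1)]=x_{\alpha+\beta}(\pm r)$. In type $B_2$ with $\alpha$ long, this commutator is $x_{\alpha+\beta}(\pm r)x_{\alpha+2\beta}(\pm r)$. This gives (2).

For (1), we may assume that $J$ is irreducible with simple roots $a,b,c$, in this order, where $a$ and $b$ have the same length. All roots of full support are reached by applying the two formulas successively to the following pairs $(\alpha,\beta)$:
\begin{align*}
A_3&\co\ (a,b+c);\\
B_3&\co\ (a,b+2c),\ (a+b,b+2c),\ (a,b+c);\\
C_3&\co\ (a,b+c),\ (a+b,b+c),\ (2b+c,a).
\end{align*}
Finally, (3) follows from (1) and the rank $2$ case, which is \cite[Lemma~11.1]{All16}.
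\end{proof}


\section{The Curtis--Tits amalgam over Bezout domains}\label{sec:CT}

\emph{In Sections~\ref{sec:CT} to \ref{sec:proofA}, the matrix $A$ is $3$-spherical.} We write $\Gamma_R=\CT_{\DDD}(R)$. Allcock proved that, for $3$-spherical $A$ and any ring, the Steinberg group of type $A$ is the amalgam of the Steinberg groups of its subdiagrams with at most two nodes \cite[Theorem~1.1(iii) and Corollary~1.3]{All16}. The relations (R0) and (R4) hold in his Steinberg group, and (R1)--(R3) hold in $L_i(R)$. We thus have a canonical morphism $G_R\to\Gamma_R$.

If $R$ is a domain, there is also a canonical morphism $\Gamma_R\to G_{\KK}$. For a Bezout domain, its image is $G_R^{\min}$ by Lemma~\ref{lem:levi}(3).

\begin{prop}\label{prop:borel}
Let $R$ be a Bezout domain, and let $V\subseteq\Gamma_R$ be generated by the $U_J(R)$ with $|J|\leq2$. Then $V$ is the preimage of $U_{\KK}^+$ in $\Gamma_R$.
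\end{prop}
\begin{proof}
Put $B=T_RV$ and fix $i\in I$. Let $H$ be generated by the following subgroups, where $i,j,k$ are distinct:
$$U_{ij/i}(R);\qquad {}^{\wt s_k}U_{ij/i}(R)\ \text{ if }a_{ik}=0;\qquad U_{jk}(R)\ \text{ if }a_{ij}=a_{ik}=0.$$
Each of them lies in $V$, by (R4) and Lemma~\ref{lem:gen}(1). Each is normalised by $L_i(R)$, because $\varphi_i(\SL_2(R))$ commutes with $x_{\pm k}(R)$ when $a_{ik}=0$.

The group $x_i(R)H$ contains every $U_{ij}(R)$. It also contains every $U_{jk}(R)$. This is clear if $a_{jk}=0$. Otherwise, since $\{i,j,k\}$ is spherical, we may assume that $a_{ik}=0$, and we also have $a_{ij}=0$ if $\{j,k\}$ is of type $G_2$. In the other types, Lemma~\ref{lem:gen}(2) applies. Hence $V=x_i(R)H$, and
$$L_i(R)B=L_i(R)H=HL_i(R)=BL_i(R).$$

By Lemma~\ref{lem:levi}(3), it follows that $L_J(R)B$ is a group for $|J|\leq2$, generated by $B$ and the $L_i(R)$ with $i\in J$. Thus $\Gamma_R/B$ is a connected chamber system whose $J$-residues are the cosets of $L_J(R)B$. By the same lemma, $\Gamma_R/B\to\CCC_+$ maps these bijectively onto $J$-residues. Lemma~\ref{lem:cover} now shows that $B$ is the preimage of $B_{\KK}^+$. As $T_R$ embeds in $B^+_{\KK}/U^+_{\KK}$, the proposition follows.
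\end{proof}


\section{Relations between positive root groups}\label{sec:unip}

\subsection{The unipotent amalgam}
For an ideal $\fa$ of a ring $R$, let $\UU(\fa)$ be the amalgam of the groups $U_J(\fa)$ with $|J|\leq3$. The functor $\UU$ commutes with direct limits of rings, and there is a canonical morphism $\UU(R)\to G_R$. We set
$$\kappa(R)=\ker\big(\UU(R)\to G_R^{\min}\big).$$
Since the relations (R0) are homogeneous, each $a\in R$ defines an endomorphism
$$\lambda_a\co x_{\gamma}(r)\mapsto x_{\gamma}(a^{\height(\gamma)}r)$$
of $\UU(R)$ and of each $U_J(R)$, where $\height$ denotes the height. The endomorphism $\lambda_0$ is trivial, and $\lambda_a$ is an automorphism if $a$ is a unit.

For $1\leq|J|\leq2$, killing the root groups outside $\Phi(J)$ gives a retraction $\rho_J\co\UU(R)\to U_J(R)$. We denote its kernel by $\UU_{(J)}$. For $i\in I$,
\begin{equation}\label{eq:gen}
\UU_{(i)}\ \text{ is generated by the groups }\ U_{J'/i}(R)\ \text{ with }i\in J'\text{ and }|J'|\leq3.
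\end{equation}
Indeed, the subgroup they generate is normalised by $x_i(R)$, and its product with $x_i(R)$ is $\UU(R)$ by Lemma~\ref{lem:gen}(1).

\subsection{Closed subgroups}
In $G_R$, conjugation by negative root groups produces new relations between positive ones. The following definition keeps track of them.

\begin{definition}
Let $M$ be a normal subgroup of $\UU(R)$. Put $V=\UU(R)/M$, and let $V_{(J)}$ be the image of $\UU_{(J)}$ in $V$. We call $M$ \textbf{closed} if there are actions of $\St_J(R)$ on $V_{(J)}$ by automorphisms, for $1\leq|J|\leq2$, such that:
\begin{enumerate}
\item[(C1)] $U_J(R)$ acts by conjugation;
\item[(C2)] the inclusion $V_{(J)}\subseteq V_{(i)}$ is $\St_i(R)$-equivariant for $i\in J$;
\item[(C3)] the map $U_{J'/i}(R)\to V_{(i)}$ is $\St_i(R)$-equivariant for $i\in J'$ and $|J'|\leq3$.
\end{enumerate}
Such actions are unique, by \eqref{eq:gen} and Lemma~\ref{lem:levi}(1).
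\end{definition}

\begin{lemma}\label{lem:closed}
The following subgroups of $\UU(R)$ are closed:
\begin{enumerate}
\item the kernel of any morphism that factors through $\UU(R)\to G_R$;
\item any intersection of closed subgroups;
\item the preimage of a closed subgroup of $\UU(R')$, for a possibly non-unital morphism $R\to R'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case, the subgroup is the kernel of a morphism $\psi\co\UU(R)\to H$, and there are subgroups $H_{(J)}\supseteq\psi(\UU_{(J)})$ of $H$ carrying actions as in (C1)--(C3). In case (1) we take $H_{(J)}=H$, and in case (2) we take for $H$ the product of the quotients.

It remains to see that $\psi(\UU_{(J)})$ is stable under $\St_i(R)$ for $i\in J$. Let $\mathcal F$ be the free product of the groups in \eqref{eq:gen}. The morphisms $\mathcal F\to H_{(i)}$ and $\mathcal F\to U_{J/i}(R)$ induced by $\psi$ and $\rho_J$ are both $\St_i(R)$-equivariant, and $\psi(\UU_{(J)})$ is the image under the first of the kernel of the second.
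\end{proof}

Let $M(R)$ be the smallest closed subgroup of $\UU(R)$. By Lemma~\ref{lem:closed}, it is functorial in $R$, also for non-unital morphisms, and it has trivial image in $G_R$ and in $\Gamma_R$. In particular, $M(R)\subseteq\kappa(R)$. We aim to prove equality.

If $R$ is a field, the Levi decomposition of $P^+_{JR}$ shows that $\rho_J(\kappa(R))=1$. The same then holds for every reduced ring. For such a ring, $V=\UU(R)/M(R)$ therefore satisfies
\begin{equation}\label{eq:split}
V=U_J(R)\ltimes V_{(J)}\qquad(1\leq|J|\leq2).
\end{equation}

\begin{lemma}\label{lem:onto}
If $R$ is reduced and $\fb$ is an ideal of $R$, then $M(R)$ maps onto $M(R/\fb)$.
\end{lemma}
\begin{proof}
We must show that the image of $M(R)$ is closed. The corresponding quotient of $\UU(R/\fb)$ is $\overline V=V/N$, where $V=\UU(R)/M(R)$ and, by Lemma~\ref{lem:gen}(1), $N$ is the normal closure of the $U_J(\fb)$ with $|J|\leq2$.

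Let $N_i$ be the normal closure in $V_{(i)}$ of the groups $U_{J'/i}(\fb)$, with $J'$ as in \eqref{eq:gen}. It is stable under $\St_i(R)$, and hence normal in $V$. By \eqref{eq:gen}, $x_i(\fb)$ is central in $V/N_i$. Thus $N=x_i(\fb)N_i$, and $N\cap V_{(i)}=N_i$ by \eqref{eq:split}.

It follows that $N\cap V_{(J)}$ is stable under $\St_i(R)$ for every $i\in J$. Hence $\St_J(R)$ acts on $\overline V_{(J)}$. The groups $x_{\pm i}(\fb)$ act trivially on $\overline V_{(i)}$ by \eqref{eq:gen} and (C3). By Lemma~\ref{lem:levi}(1), the action therefore factors through $\St_J(R/\fb)$. The conditions (C1)--(C3) are inherited from $V$.
\end{proof}

\subsection{Valuation rings}

\begin{prop}\label{prop:valuation}
If $R$ is a valuation ring, then $M(R)=\kappa(R)$.
\end{prop}
\begin{proof}
Let $\KK$ be the field of fractions of $R$ and $F$ its residue field. Put $V=\UU(R)/M(R)$. We have to show that $\psi\co V\to G_R^{\min}$ is injective. Throughout, $1\leq|J|\leq2$.

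\emph{Step 1: parabolic groups.} The torus $T_R$ acts on $\UU(R)$ and on $\St_J(R)$, and it permutes the closed subgroups. Hence it acts on $V$, and by uniqueness of the actions, $T_R\ltimes\St_J(R)$ acts on $V_{(J)}$.

The relators (R2), (R3) and, for $\gamma=\pm\alpha_i$, (R4) lie in $T_R\ltimes\St_i(R)$. They act trivially on each $U_{J'/i}(R)$, hence on $V_{(i)}$. By Lemma~\ref{lem:levi}(1,2), we obtain an action of $L_J(R)$ on $V_{(J)}$. Put $P_J=L_J(R)\ltimes V_{(J)}$.

By \eqref{eq:split} and (C1), $P_J$ contains $V$. By (C2) and (C3), it contains $P_i$ for $i\in J$, and $\psi$ extends to a morphism $P_J\to G_R^{\min}$ which is the identity on $L_J(R)$. We write $\bar g$ for the image of $g\in P_J$ in $G_F$.

\emph{Step 2: a chamber system.} Define
$$\YY=\{(w,v)\in\WW\times V\mid{}^{\wt w}\bar v\in U_F^+\},\qquad p\co\YY\to\CCC_-,\quad(w,v)\mapsto\wt w\,\psi(v)B_{\KK}^-.$$
If $w'\in w\WW_J$, then $\wt w\inv\wt w'\in L_J(R)$. We write $(w,v)\sim_J(w',v')$ if $w'\in w\WW_J$ and the element $v\inv(\wt w\inv\wt w')v'$ of $P_J$ lies in $L_J(R)$. This is an equivalence relation on $\WW\times V$, implied by $\sim_i$ for $i\in J$. The relations $\sim_i$ make $\YY$ a chamber system and $p$ a morphism.

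We claim that $p$ maps each $\sim_J$-class of $\YY$ bijectively onto a $J$-residue. A class in $\WW\times V$ consists of the pairs
$$\big(w_0z,\ ({}^{\wt z\inv}y)\,u\big),\qquad z\in\WW_J,\quad u\in U_J(R),$$
for a fixed $y\in V_{(J)}$ and a fixed $w_0$ of minimal length in $w_0\WW_J$. Such a pair lies in $\YY$ if and only if
\begin{equation}\label{eq:inY}
{}^{\wt w_0}\big(\bar y\cdot{}^{\wt z}\bar u\big)\in U_F^+.
\end{equation}
The projection of the chamber $\wt w_0\inv B_F^+$ onto the $J$-residue of $B_F^+$ is $B_F^+$. Hence $P^+_{JF}\cap{}^{\wt w_0\inv}B_F^+\subseteq B_F^+$. So \eqref{eq:inY} forces the unipotent element ${}^{\wt z}\bar u$ of $L_J(F)$ to lie in $U_J(F)$. As ${}^{\wt w_0}U_J(F)\subseteq U_F^+$, the condition \eqref{eq:inY} is equivalent to
$${}^{\wt w_0}\bar y\in U_F^+\qquad\text{and}\qquad{}^{\wt z}\bar u\in U_J(F).$$
The first of these conditions holds if the class meets $\YY$.

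Our pair is mapped to $\wt w_0\psi(y)\wt zuB_{\KK}^-$. By Lemma~\ref{lem:levi}(3), the claim thus amounts to the following statement: each $g\in L_J(R)$ lies in $\wt zuB_J^-(R)$ for a unique pair $(z,u)$ with ${}^{\wt z}\bar u\in U_J(F)$. By the Birkhoff decomposition of $L_J(F)$, there is a unique pair $(z,\bar u)$ with the corresponding property for $\bar g$. The big cell $U_J\times B_J^-$ is open in $L_J$ and contains $\wt z\inv\bar g$. As $R$ is local, it also contains $\wt z\inv g$. This yields a unique $u$ and proves the claim.

\emph{Step 3: conclusion.} By the claim for $|J|=1$, galleries lift along $p$. Hence the $\sim_J$-classes of $\YY$ are exactly its $J$-residues, and Lemma~\ref{lem:cover} applies. The set $\{1\}\times V$ is contained in $\YY$, and $(1,v)\sim_J(1,vu)$ for $u\in U_J(R)$. By Lemma~\ref{lem:gen}(1), this set lies in one connected component. So $p$ is injective on it, and $\psi$ is injective.
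\end{proof}

\begin{corollary}\label{cor:clean}
Suppose that for each maximal ideal $\fm$ of $R$, the localisation $R_{\fm}$ is a valuation ring, and every element of $R\setminus\fm$ divides an idempotent of $R\setminus\fm$. Then $M(R)=\kappa(R)$.
\end{corollary}
\begin{proof}
The ring $R$ is reduced, and $R_{\fm}$ is the direct limit of the quotients $R/(1-e)R$ over the idempotents $e\notin\fm$. For an idempotent $e$, the endomorphism $\lambda_e$ is induced by the non-unital morphism $r\mapsto er$, so it preserves $M(R)$.

Let $e,e'$ be orthogonal idempotents, and let $|J|,|J'|\leq2$. Then $U_J(eR)$ and $U_{J'}(e'R)$ commute in $V=\UU(R)/M(R)$. This is clear if $|J\cup J'|\leq3$. Otherwise $J\cap J'=\varnothing$, so that $U_{J'}(e'R)\subseteq V_{(J)}$. By (C2) and (C3), this subgroup is fixed pointwise by $x_{\pm i}(eR)$ for $i\in J$. These groups generate $\St_J(eR)$, and we conclude by (C1). Comparing two morphisms on generators, we get
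$$\lambda_{e+e'}(u)\equiv\lambda_e(u)\lambda_{e'}(u)\mod M(R)\qquad\text{for all }u\in\UU(R).$$

Now let $u\in\kappa(R)$, and let $E$ be the set of idempotents $e$ with $\lambda_e(u)\in M(R)$. We have shown that $E$ is an ideal of the Boolean algebra of idempotents. Let $\fm$ be a maximal ideal. By Proposition~\ref{prop:valuation} and Lemma~\ref{lem:onto}, some $m\in M(R)$ has the same image as $u$ in $\UU(R_{\fm})$. Then $\lambda_e(u)=\lambda_e(m)$ for some idempotent $e\notin\fm$. So $E$ lies in no maximal ideal, and $1\in E$.
\end{proof}


\section{The unipotent amalgam over large rings}\label{sec:large}

\subsection{Rank \texorpdfstring{$3$}{3}}
Over fields, the following proposition is due to Tits, Abramenko and Horn--Nessler--Van Maldeghem \cite{Tit86,Abr96,HNV16}. In type $A_3$, Corveleyn proved it over every ring in which $1$ is a sum of two units \cite[Theorem~A]{Cor26}. We also need types $B_3$ and $C_3$ over rings, and we treat the three cases together.

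\begin{prop}\label{prop:rank3}
Let $S$ be a large ring and let $|J|=3$. Then $U_J(S)$ is the amalgam of its subgroups $U_{J'}(S)$ with $|J'|\leq2$.
\end{prop}
\begin{proof}
Let $H$ be this amalgam. It maps onto $U_J(S)$. If $J$ is reducible, the result follows from Lemma~\ref{lem:gen}(3). Otherwise, write $J=\{1,2,3\}$ with $a_{13}=0$ and $a_{21}=a_{32}=-1$, and put $m=-a_{12}$ and $d=-a_{23}$. The group $U_{J/12}(S)$ is a free $S$-module of some rank $n$, on which $U_{12}(S)$ acts linearly. In types $A_3$, $C_3$ and $B_3$ respectively,
$$(m,d,n)=(1,1,3),\quad(1,2,6),\quad(2,1,5).$$

Identify the abelian group $X=U_{12/1}(S)$ with $S^{m+1}$ in such a way that ${}^{x_1(b)}x_2(t)=t\nu(b)$, where $\nu(b)=(1,b,\dots,b^m)$. For $v\in X$, put $\xi(v;r)={}^vx_3(r)\in H$ and $E_v=\xi(v;S)$. Since $x_1(S)$ commutes with $x_3(S)$, the $E_v$ generate the normal closure $E$ of $x_3(S)$, and $H=U_{12}(S)\ltimes E$. We must show that the surjection $E\to U_{J/12}(S)$ is injective.

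Call a map $t\mapsto v+t\nu(b)$ a \emph{line}. In the abelian group $U_{23/2}(S)$ we have ${}^{x_2(t)}x_3(r)=\prod_{k=0}^dx_{\alpha_3+k\alpha_2}(\pm t^kr)$. Conjugating by $vx_1(b)$, we see that the groups attached to the points of a line commute with each other. We also see that if $t_0,\dots,t_d$ have invertible differences, with Lagrange polynomials $l_0,\dots,l_d$, then
\begin{equation}\label{eq:lagrange}
\xi\big(v+t\nu(b);r\big)=\prod_{k=0}^d\xi\big(v+t_k\nu(b);\,l_k(t)r\big).
\end{equation}

\emph{Step 1: it suffices to show that $E$ is abelian.} Assume that it is. Let $E'$ be the $S$-module generated by symbols $\xi(v)$, subject to the relations $\xi(v+t\nu(b))=\sum_kl_k(t)\xi(v+t_k\nu(b))$. Then $r\xi(v)\mapsto\xi(v;r)$ defines a surjection $E'\to E$, and the composite $E'\to U_{J/12}(S)\cong S^n$ is linear. So it is enough to generate $E'$ by $n$ elements.

The vectors $\nu(\theta_0),\dots,\nu(\theta_m)$ form a basis of $X$. Interpolating in these directions, we find that $v\mapsto\xi(v)$ is given by a polynomial $P$ with coefficients in $E'$, of degree at most $d$ in each coordinate for this basis. Its coefficients generate $E'$, and its total degree is at most $d(m+1)\leq4$.

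A polynomial of degree at most $4$ in one variable is determined by its values at $\theta_0,\dots,\theta_4$. Restricting $P$ to the lines through $0$, we deduce that its homogeneous components satisfy $P_k(\nu(b))=0$ for all $k>d$ and $b\in S$. If $m=1$, this forces $P_k=0$ for $k>d$, and $\binom{d+2}{2}=n$ coefficients remain.

Suppose that $m=2$. Then $P_3$ is a multiple of the product of the three coordinates for the above basis. These coordinates are units at $\nu(\theta_3)$, so $P_3=0$. The identity $P_2(1,b,b^2)=0$ shows that $P_2$ is a multiple of $v_0v_2-v_1^2$ in the standard coordinates. Hence $1+3+1=n$ coefficients remain.

\emph{Step 2: $E$ is abelian.} Let $\Omega=\{v\in X\mid[E_0,E_v]=1\}$. As $X$ permutes the $E_v$ transitively, we have to show that $\Omega=X$. The set $\Omega$ contains all points $t\nu(b)$. By \eqref{eq:lagrange}, it contains a line as soon as it contains $d+1$ of its points whose parameters have invertible differences.

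If $m=1$, then $(\theta_k,c)=\theta_k\nu(c/\theta_k)$ lies in $\Omega$ for $k=1,2,3$ and all $c\in S$. Hence $\Omega$ contains every line $t\mapsto(t,c)$. This proves the proposition in types $A_3$ and $C_3$.

Let now $m=2$. For each $b\in S$, the groups $x_2(S)$, $x_3(S)$ and ${}^{x_1(b)}x_2(S)$ satisfy the relations of the amalgam of type $A_3$, with $x_3(S)$ at the middle node. In the unipotent group of type $A_3$, the normal closure of the middle root group is abelian. Hence $\Omega\supseteq S\nu(0)+S\nu(b)$, so $\Omega$ contains all points $(*,tb,tb^2)$.

Consider $v=(v_0,v_1,v_2)$ such that $\delta=v_2-v_1$ is a unit. For $b\in\{\theta_2,\theta_3\}$, put $\tau_b=\delta/(b-1)-v_1$. Then
$$v+\tau_b\,\nu(1)=(*,tb,tb^2)\in\Omega,\qquad\text{where }t=\delta/(b^2-b).$$
The two values of $\tau_b$ differ by a unit, so $v\in\Omega$. Finally, the function $v_2-v_1$ is an invertible affine function of the parameter on any line of direction $\nu(\theta_2)$. The points where it equals $\theta_1$ and $\theta_2$ lie in $\Omega$, and hence so does the whole line. Thus $\Omega=X$.
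\end{proof}

\begin{corollary}\label{cor:large}
If $S$ is large, then $M(S)=1$. In particular, $\kappa(S)=1$ if $S$ is a large valuation ring.
\end{corollary}
\begin{proof}
Fix $i\in I$, and let $H$ be the amalgam of the groups $U_{J'/i}(S)$ in \eqref{eq:gen}. Then $x_i(S)\ltimes H$ is the amalgam of the $U_{J'}(S)$ with $i\in J'$ and $|J'|\leq3$. By Proposition~\ref{prop:rank3}, this amalgam is $\UU(S)$. Hence $H=\UU_{(i)}$, and $\St_i(S)$ acts on $\UU_{(i)}$ as required by (C3).

Let $J=\{i,j\}$. As $\UU(S)$ is generated by its simple root groups, $\UU_{(J)}$ is generated by the groups $U_{J'/J}(S)$ with $J\subset J'$ and $|J'|=3$. The free product $\St_i(S)*\St_j(S)$ preserves each of them and acts on it through its quotient $\St_J(S)$. Hence it acts on $\UU_{(J)}$ through $\St_J(S)$, and the trivial subgroup is closed. The last assertion follows from Proposition~\ref{prop:valuation}.
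\end{proof}

\subsection{A dilation principle}

\begin{lemma}\label{lem:idem}
Let $S$ be a Bezout domain, let $\fa$ be an ideal of $S$ with $\fa^2=\fa$, and let $|J|\leq3$. If $S$ satisfies (co), then $U_J(\fa)$ is generated by the $x_j(\fa)$ with $j\in J$. If $S$ is large, then $U_J(\fa)$ is the amalgam of its subgroups $U_{J'}(\fa)$ with $|J'|\leq2$.
\end{lemma}
\begin{proof}
We may assume that $\fa\neq0$. Every finite subset of $\fa=\fa^5$ lies in $a^5S$ for some $a\in\fa$, and the roots in $\Phi_+(J)$ have height at most $5$. Hence $U_J(\fa)$ is the directed union of the groups $\lambda_a(U_J(S))\cong U_J(S)$, for $0\neq a\in\fa$, and likewise for the subsets of $J$. Now apply Lemma~\ref{lem:gen}(3) and Proposition~\ref{prop:rank3}.
\end{proof}

\begin{prop}\label{prop:dilation}
Let $R$ be a subring of a large Bezout domain $S$, and let $\fa\subseteq R$ be an ideal of $S$ with $\fa^2=\fa$. Suppose that $u\in\UU(R)$ has trivial image in $\UU(S)$. Then $\lambda_a(u)=\lambda_b(u)$ for all $a,b\in R$ with $a-b\in\fa$.
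\end{prop}
\begin{proof}
We first let $\UU(S)$ act on $\UU(\fa)$. By Lemma~\ref{lem:idem}, both groups are generated by their simple root groups and are the amalgams of their subgroups of rank at most $2$. For $k\in I$ and $r\in S$, conjugation by $x_k(r)$ gives compatible morphisms $U_J(\fa)\to U_{J\cup\{k\}}(\fa)$ for $|J|\leq2$, and hence an endomorphism of $\UU(\fa)$. A word in $x_k(S)$ and $x_l(S)$ that is trivial in $U_{kl}(S)$ then fixes each $x_i(\fa)$ pointwise, as one computes in $U_{\{i,k,l\}}(S)$. We thus obtain an action, for which $U_J(S)$ acts on $U_J(\fa)$ by conjugation whenever $|J|\leq3$.

The natural map $\iota\co\UU(\fa)\to\UU(R)$ is $\UU(R)$-equivariant. Indeed, it suffices to check this for $U_J(R)$ with $|J|\leq2$ acting on $x_i(\fa)$, which again takes place in rank at most $3$.

For $Q\in\{R,S\}$, let $D_Q=\{(q,q')\in Q\times Q\mid q-q'\in\fa\}$. An element of $U_J(D_Q)$ is a pair $(g,gh)$ with $g\in U_J(Q)$ and $h\in U_J(\fa)$. Sending it to $g\cdot h$ defines compatible morphisms
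$$\sigma_Q\co\UU(D_Q)\to\UU(Q)\ltimes\UU(\fa).$$
If $\sigma_R(x)=g\cdot h$, then the two projections $\UU(D_R)\to\UU(R)$ send $x$ to $g$ and to $g\,\iota(h)$.

Embed $R$ diagonally in $D_R$ and take $x=\lambda_{(a,b)}(u)$. Its projections are $\lambda_a(u)$ and $\lambda_b(u)$. By assumption, $x$ has trivial image in $\UU(D_S)$. Applying $\sigma_S$ gives $h=1$, so the two projections agree.
\end{proof}


\section{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}

\subsection{Saturated Bezout domains}
Call a ring \textbf{saturated} if a countable system of polynomial equations over it has a solution whenever all its finite subsystems do. The ultrapower of any ring along a non-principal ultrafilter on $\NN$ is saturated \cite[Theorem~6.1.1]{CK90}.

In this subsection, $R$ is a saturated Bezout domain with field of fractions $\KK$. For $f\in R$ we put $f^{\infty}R=\bigcap_{n\geq1}f^nR$.

\begin{lemma}\label{lem:sat}
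\begin{enumerate}
\item If $f\neq0$, then $f^{\infty}R$ is an ideal of $R[1/f]$ and equals its own square.
\item If a power of $t$ lies in $f_1R+\dots+f_kR$, then $t^{\infty}R\subseteq f_1^{\infty}R+\dots+f_k^{\infty}R$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $R$ is a domain, $f^{\infty}R$ is stable under division by $f$. For $x\in f^{\infty}R$, the system $x=yz$, $f^n\mid y$, $f^n\mid z$ ($n\geq1$) is finitely solvable, hence solvable. This proves (1). For (2), note that each ideal $\sum_jf_j^nR$ contains a power of $t$. So for $x\in t^{\infty}R$, the system $x=\sum_jy_j$, $f_j^n\mid y_j$ ($n\geq1$) is finitely solvable.
\end{proof}

Let $\fs$ be the intersection of the prime ideals $\fp$ with $|R/\fp|\leq4$, with $\fs=R$ if there are none. It contains $x^7-x$ for every $x\in R$. Put
$$\fa=\bigcup_{t\in\fs}t^{\infty}R.$$
Since $R$ is Bezout, this union is directed, so $\fa$ is an ideal and $\fa^2=\fa$.

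\begin{lemma}\label{lem:quotient}
$M(R/\fa)=\kappa(R/\fa)$.
\end{lemma}
\begin{proof}
We check the hypotheses of Corollary~\ref{cor:clean}. Let $\fm\supseteq\fa$ be a maximal ideal of $R$. Then $\fa R_{\fm}$ is a proper idempotent ideal of the valuation ring $R_{\fm}$. If $y\notin\fa R_{\fm}$, then $\fa R_{\fm}\subseteq y\fm R_{\fm}$, and squaring shows that $y^2\notin\fa R_{\fm}$. As divisibility is a total order, $\fa R_{\fm}$ is prime. So $(R/\fa)_{\fm}$ is a valuation ring.

For $t\in\fs$, Lemma~\ref{lem:sat}(2) gives $1\in t^{\infty}R+(1-t)R$, so $1-t\notin\fm$. Hence $\fs\subseteq\fm$. Now let $x\notin\fm$ and put $y=1-x^6$. Then $xy\in\fs$, so $y\in\fm$. By Lemma~\ref{lem:sat}(2), there is an $e\in x^{\infty}R$ with $1-e\in y^{\infty}R$. This element is a multiple of $x$ outside $\fm$, and $e(1-e)\in(xy)^{\infty}R\subseteq\fa$.
\end{proof}

\begin{lemma}\label{lem:contract}
If $u\in\kappa(R)$ and $a\in\fa$, then $\lambda_a(u)=1$.
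\end{lemma}
\begin{proof}
Choose $t\in\fs$ with $a\in t^{\infty}R$. If $\fp$ is a prime ideal not containing $t$, then $R_{\fp}$ is a large valuation ring, so $u$ has trivial image in $\UU(R_{\fp})$ by Corollary~\ref{cor:large}. Hence there is an $f\notin\fp$ such that $R[1/f]$ is large and $u$ has trivial image in $\UU(R[1/f])$.

Thus a power of $t$ lies in the ideal generated by finitely many such elements $f_1,\dots,f_k$. By Lemma~\ref{lem:sat}(2), $a=a_1+\dots+a_k$ with $a_j\in f_j^{\infty}R$. Applying Proposition~\ref{prop:dilation} to each ring $R[1/f_j]$ and its ideal $f_j^{\infty}R$, we get
\[\lambda_a(u)=\lambda_{a_1+\dots+a_{k-1}}(u)=\dots=\lambda_0(u)=1.\qedhere\]
\end{proof}

\begin{prop}\label{prop:saturated}
$M(R)=\kappa(R)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:quotient} we may assume that $\fa\neq0$. Then $\fs\neq0$, so $\KK$ is large. By Corollary~\ref{cor:large}, $\kappa(R)$ is the kernel of $\UU(R)\to\UU(\KK)$.

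Let $N\subseteq\UU(R)$ be generated by the $x_i(\fa)$, $i\in I$. For $0\neq t\in\fs$, the ring $R[1/t]$ satisfies (co). By Lemma~\ref{lem:idem}, applied to the ideals $t^{\infty}R$, the group $N$ contains $U_J(\fa)$ for all $|J|\leq3$. It is therefore normalised by the $U_J(R)$ with $|J|\leq2$. So $N$ is normal, and it is the kernel of $\UU(R)\to\UU(R/\fa)$.

Let $u\in\kappa(R)$. By Lemmas~\ref{lem:quotient} and \ref{lem:onto}, there is an $m\in M(R)$ with $um\inv\in N$. Write $um\inv=x_{i_1}(a_1)\cdots x_{i_n}(a_n)$ with $a_l\in\fa$, and choose a nonzero $a\in\fa$ dividing all $a_l$. Then $um\inv=\lambda_a(u')$ for some $u'\in\UU(R)$. Since $\lambda_a$ is an automorphism of $\UU(\KK)$, we have $u'\in\kappa(R)$. Lemma~\ref{lem:contract} now gives $u=m$.
\end{proof}

\subsection{Arbitrary Bezout domains}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Section~\ref{sec:CT}, only the injectivity of $\Gamma_R\to G_{\KK}$ remains to be proved.

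Suppose first that $R$ is saturated. By Proposition~\ref{prop:borel}, any element of the kernel is the image of some $u\in\UU(R)$. Then $u\in\kappa(R)=M(R)$ by Proposition~\ref{prop:saturated}, and $M(R)$ has trivial image in $\Gamma_R$.

In general, let $(-)^*$ denote the ultrapower along a non-principal ultrafilter on $\NN$. Then $R^*$ is a saturated Bezout domain. Since $L_J$ is affine of finite type over $\ZZ$, we have $L_J(R^*)=L_J(R)^*$. Hence the diagonal embedding $\Gamma_R\to(\Gamma_R)^*$ factors through $\Gamma_{R^*}$. So the composite $\Gamma_R\to\Gamma_{R^*}\to G_{\KK^*}$ is injective, and it factors through $G_{\KK}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
For $|J|\leq2$, let $\wt L_J$ be the group presented by $T_R$ and the $x_{\gamma}(R)$, $\gamma\in\Phi(J)$, subject to (R0)--(R4). By Lemma~\ref{lem:levi}(3) and the assumption on $\SL_2(R)$, the map $\wt L_J\to L_J(R)$ is onto.

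It is also injective. An element of its kernel can be written $tg$, where $t\in T_R$ and $g$ is a word in the root groups. The image of $g$ in the simply connected Chevalley group of type $J$ then lies in the maximal torus. By universality, $g$ is a product of elements $r^{h_j}$. So $tg\in T_R$, and $tg=1$.

Hence $\Gamma_R\to G_R^{\min}$ factors through a surjection $\Gamma_R\to G_R$, and Theorem~\ref{thm:A} applies. The rings listed in the corollary are Euclidean or local, and their universality was recalled in the introduction.
\end{proof}

\begin{remark}\label{rem:loop}
Let $\bar\Phi$ be an irreducible reduced root system of rank at least $2$. Let $\DDD$ be the root datum of untwisted affine type for which $G_{\KK}=\CDem_{\bar\Phi}(\KK[t,t\inv])$, see \cite[\S7.6]{Mar18}, and let $R$ be as in Corollary~\ref{cor:B}. The assignment $x_{\alpha+n\delta}(r)\mapsto x_{\alpha}(\pm rt^n)$ defines a surjection from $\CT_{\DDD}(R)$ onto the group given by Steinberg's presentation of type $\bar\Phi$ over $R[t,t\inv]$, compatible with the maps to $G_{\KK}$. This is checked in \cite[Remark~8.11]{MM25}, where the only property of $R$ needed is that $\wt L_J=L_J(R)$ for $|J|\leq2$.

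So $R[t,t\inv]$ is universal for $\bar\Phi$ whenever $\CT_{\DDD}(R)\to G_{\KK}$ is injective. If $\bar\Phi$ has rank at least $3$, the affine matrix is $3$-spherical, and Corollary~\ref{cor:C} follows from Theorem~\ref{thm:A}.
\end{remark}


\section{Failure of injectivity}\label{sec:noninj}

In this section $A$ is an arbitrary GCM, $R$ is a domain with field of fractions $\KK$, and $J\subseteq I$ is a non-spherical subset with $|J|\in\{2,3\}$.

\subsection{A contractible \texorpdfstring{$2$}{2}-complex}
Let $Y_{\pm}$ be the subcomplex of the simplicial building of $\CCC_{\pm}$ spanned by the vertices with type in $J$. Its simplices of type $J'\subseteq J$ are the $(I\setminus J')$-residues. Let $\sigma_{\pm}$ be the fundamental maximal simplex, with vertices $v_l^{\pm}$ for $l\in J$, and let $\Sigma_{\pm}=\bigcup_{w\in\WW}\wt w\sigma_{\pm}$.

\begin{lemma}\label{lem:contractible}
The complexes $Y_{\pm}$ and $\Sigma_{\pm}$ are contractible.
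\end{lemma}
\begin{proof}
This is the Solomon--Tits argument. Attach the maximal simplices in order of their distance, as residues, from the fundamental chamber. Let $\tau\neq\sigma_{\pm}$ be one of them, let $w$ be the Weyl distance to its nearest chamber, and let $D=\{l\in I\mid\ell(ws_l)<\ell(w)\}$. Then $D$ is a nonempty spherical subset of $J$, so $D\neq J$.

By the gate property of residues, the face of $\tau$ of type $J'$ lies in a strictly nearer simplex if $D\not\subseteq J'$. If $D\subseteq J'$, all other maximal simplices containing this face are strictly further away. So $\tau$ is attached along a nonempty proper union of its facets, onto which it deformation retracts.
\end{proof}

For $\alpha\in\Phi$, let $\Sigma_{\pm}(\alpha)$ be the union of the $\wt w\sigma_{\pm}$ with $w\inv\alpha\in\Phi_{\pm}$. It is fixed pointwise by $x_{\alpha}(\KK)$, and it is connected because half-apartments are gallery connected. It contains $\sigma_{\pm}$ if $\alpha\in\Phi_{\pm}$, and it contains $v_l^{\pm}$ if $\alpha\in\Phi(I\setminus\{l\})$. Put
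$$\big(Y,\Sigma,\Sigma(\alpha)\big)=\begin{cases}\big(Y_+\times Y_-,\ \Sigma_+\times\Sigma_-,\ \Sigma_+(\alpha)\times\Sigma_-(\alpha)\big)&\text{if }|J|=2,\\ \big(Y_+,\ \Sigma_+,\ \Sigma_+(\alpha)\big)&\text{if }|J|=3.\end{cases}$$
In both cases $Y$ is a contractible $2$-complex, so it has no nonzero cellular $2$-cycles.

The group $G_R$ acts on $Y$ through $\varphi_R$. The subcomplex $Y_R=G_R\Sigma$ is connected, as each generator of $G_R$ fixes a point of $\Sigma$. Let $\widehat Y_R$ be its universal cover. We fix a lift $\widehat\Sigma$ of $\Sigma$, and write $\hat q$ for the point of $\widehat\Sigma$ above $q\in\Sigma$.

\begin{lemma}\label{lem:lift}
The action of $G_R$ on $Y_R$ lifts to an action on $\widehat Y_R$ in which $T_R$ fixes $\widehat\Sigma$ pointwise, and $x_{\alpha}(R)$ fixes $\hat q$ for all $q\in\Sigma(\alpha)$.
\end{lemma}
\begin{proof}
Let $x_{\alpha}(a)$ act by the unique lift fixing the part of $\widehat\Sigma$ above the connected set $\Sigma(\alpha)$. Let each element $n$ of $\langle T_R,\wt s_i\mid i\in I\rangle\subseteq G_{\KK}$ act by the unique lift preserving $\widehat\Sigma$. We check the relations, using that two lifts of the same automorphism are equal if they agree at one point.

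Additivity of $x_{\alpha}$ is clear. If $\{\alpha,\beta\}$ is prenilpotent, the sets $\Sigma(\gamma)$ for the roots $\gamma$ occurring in (R0) have a common cell. So (R0) holds. Conjugation by the lift of $n$ takes the chosen lift of a root element to the chosen lift of its conjugate. Finally, choose $l\in J\setminus\{i\}$. The vertex $(v_l^+,v_l^-)$, respectively $v_l^+$, lies in $\Sigma(\alpha_i)\cap\Sigma(-\alpha_i)$. Hence the product of the lifts of $x_i(r)$, $x_{-i}(r\inv)$ and $x_i(r)$ is the chosen lift of $\wt s_i(r)$. The relations (R1)--(R4) follow.
\end{proof}

\begin{lemma}\label{lem:cycle}
Let $\tau$ be a $2$-cell of $Y$ with a vertex $p\notin Y_R$, and let $q_1,q_2$ be the neighbours of $p$ in $\tau$. Suppose that the path $e$ from $q_2$ to $q_1$ in $\partial\tau\setminus\{p\}$ lies in $Y_R$. Let $e'$ be a lift of $e$ to $\widehat Y_R$, from $q_2'$ to $q_1'$. Let $g_1,\dots,g_{2n}\in G_R$ fix $p$, and suppose that
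\begin{enumerate}
\item $g_l$ fixes $q_1'$ for odd $l$, and fixes $q_2'$ for even $l$;
\item $g_1\cdots g_l\tau\neq\tau$ for odd $l$.
\end{enumerate}
Then $g_1\cdots g_{2n}$ does not fix $q_2'$.
\end{lemma}
\begin{proof}
Suppose that it does. Consider the chains
$$c'=\sum_{l=0}^{2n-1}(-1)^lg_1\cdots g_le'\qquad\text{and}\qquad z=\sum_{l=0}^{2n-1}(-1)^lg_1\cdots g_l\tau.$$
By (1), $c'$ is a cycle in the simply connected complex $\widehat Y_R$. Hence its image $c$ bounds a $2$-chain of $Y_R$. In the same way, the edges at $p$ cancel in $\partial z$, so that $\partial z=c$ for a suitable orientation of $\tau$. As $Y$ has no nonzero $2$-cycles, $z$ is supported in $Y_R$. But by (2) the coefficient of $\tau$ in $z$ is positive, and $p\notin Y_R$. This is a contradiction.
\end{proof}

\subsection{Highest weight modules}\label{subsec:modules}
We shall use representations to show that a vertex lies outside $Y_R$. The complexes $Y$ and $Y_R$ do not change if $\DDD$ is replaced by the simply connected datum, so for this purpose we may assume that $\DDD$ is simply connected.

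Fix $l\in J$. The integrable highest weight module for the $l$-th fundamental weight has a $\ZZ$-form, which is the direct sum of its weight spaces. It yields a free $R$-module $\mathcal L_R$ on which $G_R$ acts, functorially in $R$ (see \cite[Chapter~7]{Mar18}). Let $\bv$ generate the highest weight space, and let $\bv^*$ be the corresponding coordinate function. The vectors $\bv$ and $\wt s_l\bv$ are part of a basis, and they span the standard module of $\varphi_l(\SL_2)$, with $\bv$ as first basis vector.

The stabiliser of $v_l^+$ in $G_{\KK}$ preserves the line $\KK\bv$, and the stabiliser of $v_l^-$ preserves $\KK\bv^*$. For $g\in G_R$, the vector $g\bv$ is part of a basis of $\mathcal L_R$, and the form $g\bv^*\co\mathcal L_R\to R$ is surjective. Hence, up to a unit of $R$, $g\bv$ depends only on $gv_l^+$, and $g\bv^*$ depends only on $gv_l^-$.

\subsection{Proof of Theorem~\ref{thm:D}}

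\begin{proof}[Proof of Theorem~\ref{thm:D}(1)]
Take $J=\{i,j\}$ and $m=-a_{ji}$. Write $c=1-\eta=a\varepsilon^m$ with $a\in R$; note that $c\neq0$. Put
$$y=x_j(1/\varepsilon)\in G_{\KK}\qquad\text{and}\qquad g=\wt s_jx_j(-\varepsilon)\in G_R.$$
A computation in $\SL_2(\KK)$ gives $y\in g\,x_{-j}(\KK)\,\varepsilon^{h_j}$. Therefore $y\sigma_-=g\sigma_-$. Since $x_{-j}(\KK)$ commutes with $x_i(\KK)$, we also get ${}^yx_i(r\varepsilon^m)={}^gx_i(r)$. Moreover, $y$ commutes with $x_{-i}(\KK)$.

Conjugate by $y$ the identity
$$x_i(c)\,x_{-i}(1)\,x_i(-c/\eta)\,x_{-i}(-\eta)=\eta^{h_i},$$
which comes from $\SL_2(\KK)$. We obtain $\varphi_R(g_1g_2g_3g_4)=\varphi_R(h)$ for the following elements of $G_R$:
$$g_1={}^gx_i(a),\quad g_2=x_{-i}(1),\quad g_3={}^gx_i(-a/\eta),\quad g_4=x_{-i}(-\eta),\quad h=x_j\Big(\frac{1-\eta^{a_{ij}}}{\varepsilon}\Big)\eta^{h_i}.$$
We show that $g_1g_2g_3g_4\neq h$.

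Consider the square $\tau=y(\sigma_+\times\sigma_-)=\sigma_+\times g\sigma_-$. Its vertices are
$$p=(v_j^+,gv_j^-),\qquad q_1=(v_i^+,gv_j^-),\qquad o=(v_i^+,v_i^-),\qquad q_2=(v_j^+,v_i^-).$$
By \S\ref{subsec:modules} with $l=j$, the ideal generated by $(g''\bv^*)(g'\bv)$, for $g',g''\in G_R$, depends only on the $G_R$-orbit of the vertex $(g'v_j^+,g''v_j^-)$. For vertices in $\Sigma$ this ideal is $0$ or $R$. For $p$ it is generated by $\bv^*(g\inv\bv)=\varepsilon$. Hence $p\notin Y_R$.

Put $q_0=(v_i^+,v_j^-)$, so that $q_1=gq_0$. By Lemma~\ref{lem:lift}, $g$ fixes $\hat o$. So the path $e=(q_2,o,q_1)$ lies in $Y_R$ and lifts to a path from $\hat q_2$ to $g\hat q_0$. By the same lemma, $x_i(R)$ fixes $\hat q_0$, while $x_{-i}(R)$, $x_j(R)$ and $T_R$ fix $\hat q_2$. This gives condition (1) of Lemma~\ref{lem:cycle}, and shows that $h$ fixes $\hat q_2$.

The images of the $g_l$ lie in ${}^y\varphi_i(\SL_2(\KK))$, so they fix $p=y(v_j^+,v_j^-)$. Condition (2) holds because $x_i(c)$ moves $\sigma_-$ and $\eta^{h_i}x_{-i}(\eta)$ moves $\sigma_+$. By Lemma~\ref{lem:cycle}, $g_1g_2g_3g_4$ moves $\hat q_2$, so it differs from $h$.
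\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(2)]
Let $J=\{i,j,k\}$ index the given submatrix. Choose $z\in\KK$ such that the fractional ideal $R+Rz$ is not principal. Put $y=x_{-i}(z)$ and $\tau=y\sigma_+$. This triangle has vertices $p=yv_i^+$, $q_1=v_k^+$ and $q_2=v_j^+$, and its edge $e$ lies in $\Sigma$. We lift $e$ to $\widehat\Sigma$.

Suppose that $p\in Y_R$, say $p=gv_i^+$ with $g\in G_R$. By \S\ref{subsec:modules} with $l=i$,
\begin{equation}\label{eq:primitive}
g\bv=\xi\,y\bv=\xi\bv\pm\xi z\,\wt s_i\bv\qquad\text{for some }\xi\in\KK^{\times}.
\end{equation}
As $g\bv$ is part of a basis of $\mathcal L_R$, we get $\xi R+\xi zR=R$. This contradicts the choice of $z$, so $p\notin Y_R$.

Since $\{j,k\}$ is spherical, the image of the free product $x_{-j}(\KK)*x_{-k}(\KK)$ in $G_{\KK}$ is nilpotent. Hence the kernel is nontrivial. A shortest nontrivial element of the kernel is cyclically reduced, and up to conjugacy it has the form $u_1\cdots u_{2n}$, with $u_l\in x_{-j}(\KK)$ for odd $l$ and $u_l\in x_{-k}(\KK)$ for even $l$. For $0<l<2n$, the product $u_1\cdots u_l$ is a nontrivial element of the negative unipotent subgroup of $L_{jk}(\KK)$, so it moves $\sigma_+$.

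These properties are preserved if we multiply the parameters of all $u_l$ by the same nonzero element of $R$. Since $\{i,j\}$ and $\{i,k\}$ are spherical, (R0) lets us choose this element so that each ${}^yu_l$ is a product of root elements with parameters in $R$. The roots involved lie in $\Phi(\{i,j\})$ for odd $l$, and in $\Phi(\{i,k\})$ for even $l$. Let $g_l$ be the corresponding product in $G_R$.

Then $\varphi_R(g_1\cdots g_{2n})=1$. Each $g_l$ fixes $p$, and by Lemma~\ref{lem:lift} the hypotheses of Lemma~\ref{lem:cycle} hold. Hence $g_1\cdots g_{2n}\neq1$.
\end{proof}

The same argument shows that the hypothesis on $A$ in Theorem~\ref{thm:A} cannot be weakened to $2$-sphericity. The failure of universality on which this rests is due to Wendt \cite{Wen12}.

\begin{prop}\label{prop:wendt}
Let $F$ be a field, and let $\DDD$ be the datum of type $\wt A_2$ from Remark~\ref{rem:loop}. Then $\CT_{\DDD}(F[s])\to\G_{\DDD}^{\min}(F[s])$ is not injective.
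\end{prop}
\begin{proof}
Put $R=F[t,t\inv]$. By Remark~\ref{rem:loop}, it suffices to show that $F[s][t,t\inv]=R[s]$ is not universal for $A_2$. Let $H$ be the group given by Steinberg's presentation of type $A_2$ over $R[s]$.

We now exchange the roles of the variables, and regard $\SL_3(\KK[s,s\inv])$ as the Kac--Moody group of type $\wt A_2$ over $\KK=F(t)$. Label its nodes $i,j,k$ so that the generators $x_{\alpha}(rs^n)$ of $H$, with $n\geq0$, correspond to the roots in $\Phi_-\cup\Phi(\{j,k\})$. The defining relations of $H$ are among those checked in Lemma~\ref{lem:lift}. So Lemmas~\ref{lem:lift} and \ref{lem:cycle} hold with $H$ and $H\Sigma$ in place of $G_R$ and $Y_R$.

Run the preceding proof with $z=1/(t-1)$. The elements $g_l$ make sense in $H$, so we only need to know that $p\notin H\Sigma$. Otherwise \eqref{eq:primitive} holds with $g=h\wt w$, where $h$ is a word in the root groups of $H$. These root groups fix $\bv^*$. Hence the nonzero element $\xi=\bv^*(g\bv)=\bv^*(\wt w\bv)$ is a unit of $R$. Since $\xi z\in R$ and $z\notin R$, this is impossible.
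\end{proof}


\end{document}
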